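\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\ah{\widehat{\alpha}}
\newcommand\eps{\varepsilon}
\newcommand\dg{\rightsquigarrow}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Waldschmidt constants of points on hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumnicki, Szemberg and Szpond gave a lower bound for the Waldschmidt constant of a set of points distributed over several hyperplanes in $\P^N$. For $N\geq3$ we compute this constant exactly when the hyperplanes and the points are very general and each hyperplane carries sufficiently many points. We also show that $r$ very general points on arbitrary distinct hyperplanes have the maximal Waldschmidt constant $\sqrt[N]{r}$ if and only if no hyperplane carries more than $r^{(N-1)/N}$ of them. This holds for $r\geq2^N$ if $N\geq6$, and for $r\geq4^N$ if $3\leq N\leq5$.

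\medskip\noindent\textbf{Keywords} Waldschmidt constants, Nagata--Iarrobino conjecture, degenerations

\noindent\textbf{Mathematics Subject Classification} 14C20, 14N20, 13F20
\end{abstract}

\section{Introduction}

Let $Z\subset\P^N$ be a finite set, and let $\alpha(mZ)$ be the least degree of a hypersurface with multiplicity at least $m$ at every point of $Z$.

\begin{definition}[Waldschmidt constant]
The \emph{Waldschmidt constant} of $Z$ is
$$\ah(\P^N;Z)=\inf_{m\geq1}\frac{\alpha(mZ)}m=\lim_{m\to\infty}\frac{\alpha(mZ)}m.$$
\end{definition}

A count of conditions gives $\ah(\P^N;Z)\leq\sqrt[N]r$ for any $r$ points. Conjectures of Nagata and Iarrobino \cite{Iar} predict equality for $r\geq2^N$ very general points, with a few exceptions in dimensions two and three. \'Evain \cite{Eva} proved it when $r$ is an $N$th power. For other $r$, Dumnicki, Szemberg and Szpond obtained lower bounds by moving the points onto hyperplanes and applying the following result.

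\begin{theorem}[{\cite[Theorem 3.2]{DSS}}]\label{thm:DSS}
Let $H_1,\dots,H_s\subset\P^N$ be $s\geq2$ distinct hyperplanes. Let $Z_i\subset H_i\setminus\bigcup_{j\neq i}H_j$ be finite sets with $\ah(H_i;Z_i)\geq a_i\geq1$. If $\sum_{i<s}1/a_i<1\leq\sum_{i\leq s}1/a_i$, then
\begin{equation}\label{eq:DSS}
\ah\Big(\P^N;\bigcup Z_i\Big)\geq s-1+\Big(1-\sum_{i<s}\frac1{a_i}\Big)a_s.
\end{equation}
\end{theorem}

Their application was to Demailly's conjecture, which H\`a and Sivakumar \cite{HS} have since proved for all finite sets. Also in 2026, OpenAI proved Nagata's conjecture \cite{O1} and the maximality of Seshadri constants at sufficiently many very general points \cite{O2,O3}. In the form given by Ito \cite[Theorem 1.1]{Ito}, see also Laface and Ugaglia \cite{LU}, this yields the value $\sqrt[N]r$ for $r\geq3^N$ very general points of $\P^N$.

These results do not give the Waldschmidt constants of the configurations in Theorem \ref{thm:DSS}, because Waldschmidt constants can drop under specialization. Here we compute them. Suppose that $Z$ consists of $r_i$ very general points on each of $s$ very general hyperplanes $H_i$. Theorem \ref{thm:main} shows that, for $N\geq3$ and all $r_i\geq200^{N-1}$,
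\begin{equation}\label{eq:min}
\ah(\P^N;Z)=\min_{0\leq\lambda_i\leq1}\Big\{\sum_i\lambda_i+\Big(\sum_ir_i(1-\lambda_i)^N\Big)^{1/N}\Big\}.
\end{equation}
Thus, once suitable multiples of the hyperplanes are split off, as in the Waldschmidt decomposition of \cite{DSS}, the count of conditions is asymptotically sharp. The value \eqref{eq:min} is strictly larger than the bound \eqref{eq:DSS} unless both equal $s$, see Proposition \ref{prop:compare}.

Theorem \ref{thm:mixed} covers part of the range with much smaller thresholds, and it allows arbitrary point sets on some of the hyperplanes. Theorem \ref{thm:hyp} gives the value $\sqrt[N]r$ for points on arbitrary prescribed hypersurfaces, under a condition which for hyperplanes is also necessary. We do not treat $N=2$, and we do not prove \eqref{eq:min} for all small $r_i$. The constant $200$ has not been optimized.

The strategy of reshaping a simplex of monomials, with a real parameter supplied by a curve of positive arithmetic genus, is due to OpenAI \cite{O1,O2,O3}. Bruce \cite{Bru} obtains this parameter from a cycle in the dual graph of a degenerate curve. Monomial methods of this kind were used earlier by Dumnicki \cite{Dum}. We add a version which supplies several parameters at once and preserves a pencil of hyperplanes, and a way to combine hyperplanes carrying very different numbers of points. All the degenerations we need are proved below.

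\paragraph{Convention and notation.}
The ground field is $\C$. We assume $N\geq3$ and put $n=N-1$. We set $d_N=2$ for $N\geq6$, and $d_N=4$ for $3\leq N\leq5$. The coordinates on $\C^N$ are $y_0,\dots,y_n$, and we also write $z=y_0$ and $x=y_n$. When several objects are called very general, they are so jointly.

\section{Degenerations preserving a pencil}\label{sec:deg}

Fix an integer $m\geq0$. All spaces in this section are finite dimensional spaces of rational functions on $\C^N$.

\begin{definition}
Let $\zeta=(\zeta_1,\dots,\zeta_r)$ be a list of non-zero complex numbers, with repetitions allowed. A space $V$ is \emph{$\zeta$-empty} if there are points $P_i$ with $z(P_i)=\zeta_i$, at which all elements of $V$ are regular, such that no non-zero element of $V$ has multiplicity greater than $m$ at every $P_i$. We write $V\dg W$ if, for every $\zeta$, the $\zeta$-emptiness of $W$ implies that of $V$.
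\end{definition}

Emptiness says that a matrix of partial derivatives has full column rank. It is therefore an open condition, both on the points and on a varying basis of $V$. We use this throughout.

The \emph{lowest part} in $y_k$ of a function which is polynomial in $y_k$ is the sum of its terms of least degree in $y_k$.

\begin{lemma}\label{lem:lowest}
Let $k\geq1$. If $W$ contains the lowest part in $y_k$ of every non-zero element of $V$, then $V\dg W$.
\end{lemma}
\begin{proof}
A basis of $V$ adapted to the order in $y_k$ has linearly independent lowest parts. Substitute $\tau y_k$ for $y_k$, and divide each basis element by the appropriate power of $\tau$. As $\tau\to0$ the basis tends to these lowest parts. The substitution does not change $z$.
\end{proof}

For an $\R$-divisor $D$ on $\P^1$, let $H^0(D)\subset\C(x)$ consist of $0$ and all $f$ with $\operatorname{div}f+D\geq0$. The coefficient of $D$ at a point $p$ is denoted by $D_p$.

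\begin{definition}[Cones]
Let $L,M_0,\dots,M_{n-1}$ be non-zero effective $\R$-divisors on $\P^1$. The associated \emph{cone} is
$$C(L;M_0,\dots,M_{n-1})=\bigoplus_{j\in\Z_{\geq0}^n}H^0\Big(mL-\sum_kj_kM_k\Big)\,y_0^{j_0}\cdots y_{n-1}^{j_{n-1}}.$$
Its \emph{degree} is $\deg L$, and its \emph{heights} are $h_k=\deg L/\deg M_k$. For positive real numbers $A_k$, the \emph{simplex} $S(A_0,\dots,A_n)$ is the span of the monomials $y_0^{j_0}\cdots y_n^{j_n}$ with $\sum j_k/A_k\leq m$.
\end{definition}

The simplex is the cone of degree $A_n$ and heights $A_0,\dots,A_{n-1}$ whose divisors are all supported at $\infty$.

\begin{lemma}\label{lem:base}
Let $V$ be a cone of integral degree $r$ with all heights at most $1$. Take $r$ distinct points on the line $y_0=\dots=y_{n-1}=0$, outside the supports of the divisors. Then no non-zero element of $V$ has multiplicity greater than $m$ at all of them.
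\end{lemma}
\begin{proof}
The coefficient of $y^j$ is a section of a divisor of degree at most $r(m-\sum j_k)$. It vanishes to order greater than $m-\sum j_k$ at $r$ points, so it is zero.
\end{proof}

The next lemma lowers one height and preserves the product of the degree and the heights.

\begin{lemma}\label{lem:move}
Let $V=C(L;M_0,\dots,M_{n-1})$ and fix $k$. Let $B=\delta[p]$ with $\delta\geq0$, and put $\kappa=1+\delta/\deg M_k$. Suppose that $\phi\in H^0(M_k+B)$ satisfies $\ord_p\phi=-(M_k+B)_p$. After the substitution $y_k\mapsto y_k+\phi$, the lowest part in $y_k$ of every non-zero element of $V$ lies in the cone $V'$ given by
$$L'=L+h_kB,\qquad M_k'=M_k+(1+\kappa)B,\qquad M_i'=M_i+\frac{h_k}{h_i}B\quad(i\neq k).$$
This cone has degree $\kappa\deg L$ and $k$th height $h_k/\kappa$, and its other heights are those of $V$. If $k\geq1$, then $V\dg V'$.
\end{lemma}
\begin{proof}
Write $y=y_k$, $M=M_k$ and $b=\deg M$. Fix the exponents $j_i$ for $i\neq k$, and put $D=mL-\sum_{i\neq k}j_iM_i$. For $o\in\P^1$ consider the Gauss valuation
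$$v_o\Big(\sum f_ly^l\Big)=\min_l(\ord_of_l-lM_o)$$
on $\C(x)[y]$. The coefficient $f\in\C(x)[y]$ of $\prod_{i\neq k}y_i^{j_i}$ in an element of $V$ satisfies $v_o(f)\geq-D_o$ for all $o$. The assumptions on $\phi$ give $v_o(y-\phi)=-(M+B)_o$ for all $o$. Hence, if $f=(y-\phi)^j\sum g_ly^l$, then
$$g_l\in H^0\big(D-j(M+B)-lM\big).$$
In particular $g_l\neq0$ forces $l\leq I:=\deg D/b-j\kappa$. Since $B\geq0$, we obtain
$$\sum g_l\phi^l\in H^0\big(D-j(M+B)+IB\big)=H^0\Big(mL'-jM_k'-\sum_{i\neq k}j_iM_i'\Big).$$
The degrees of $L$ and of $M_i$ for $i\neq k$ are multiplied by $\kappa$, and that of $M_k$ by $\kappa^2$. The last assertion follows from Lemma \ref{lem:lowest}.
\end{proof}

Take $p=\infty$ and $\phi=x^u$. For $1\leq k<n$ and any integer $u\geq A_n/A_k$, we get
\begin{equation}\label{eq:discrete}
S(\dots,A_k,\dots,A_n)\dg S(\dots,A_n/u,\dots,uA_k).
\end{equation}
To reach arbitrary real heights we need divisors with prescribed fractional parts. They are provided by Lemma \ref{lem:double}.

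\begin{proposition}\label{prop:flex}
Let $S=S(A_0,\dots,A_n)$. Put $h_1=A_1/2$, and $h_k=A_k$ for the other $k<n$. Let $1\leq g<n$ and $\sigma\geq0$. Put $e=g+1$ if $\sigma=0$, and $e=g+2$ otherwise. Assume that
$$A_n\geq eA_1\qquad\text{and}\qquad A_n>\sigma+h_1+\dots+h_g.$$
Let $0<b_k\leq h_k$ for $1\leq k\leq g$, and let $b_k=h_k$ for the other $k<n$. Then $S\dg V$ for a cone $V$ with heights $b_0,\dots,b_{n-1}$ and degree $A_1\cdots A_n/(b_1\cdots b_{n-1})$. The divisors of $V$ are supported on $\{0,\infty\}$, and their coefficients at $0$ are $\sigma$ for $L$ and $\sigma/h_k$ for $M_k$. In particular, $V$ is a simplex if $\sigma=0$.
\end{proposition}
\begin{proof}
For $1\leq k\leq g$ put
$$c_k=2A_n\prod_{1\leq i<k}\frac{h_i}{b_i},\qquad\delta_k=\frac{c_k}{b_k}-\frac{c_k}{h_k}.$$
Choose $u_k\in(0,h_k]$ such that $\nu_k=u_k/h_k+\delta_k$ is an integer. Put $u_{g+1}=A_n-\sigma-u_1-\dots-u_g$, which is positive. For any distinct non-zero $p_1,\dots,p_{g+1}\in\C$, Lemma \ref{lem:double} gives
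$$S\dg C(L;L/h_0,\dots,L/h_{n-1}),\qquad L=A_n[\infty]+\sigma[0]+\sum u_i[p_i].$$

Now apply Lemma \ref{lem:move} for $k=1,\dots,g$ in turn, with $B=\delta_k[p_k]$ and $\phi=(x-p_k)^{-\nu_k}$. Before step $k$ the degree is $c_k$, and the effective divisor $M_k$ still has coefficient $u_k/h_k$ at $p_k$. So the lemma applies, with $\kappa=h_k/b_k$. We obtain a cone $V_p$ with the required degree and heights, and $S\dg V_p$.

Define $V$ by replacing every $p_i$ by $\infty$ in the divisors of $V_p$. If $D$ is the divisor of a summand of $V_p$, then $H^0(D)$ has the basis
$$x^l\prod_i(1-x/p_i)^{-\lfloor D_{p_i}\rfloor},\qquad-\lfloor D_0\rfloor\leq l\leq\lfloor D_\infty\rfloor+\sum_i\lfloor D_{p_i}\rfloor.$$
As all $p_i\to\infty$, these functions tend to distinct monomials in the corresponding summand of $V$. Thus, if $V$ is $\zeta$-empty, so is $V_p$ for large $p_i$, and so is $S$.
\end{proof}

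The following consequence is a version of \cite[Proposition 8.1 and Theorem 1.1]{Ito}. What matters for us in part a) is that $z$ is preserved.

\begin{corollary}\label{cor:fat}
\textup{a)} Suppose that $A_1\cdots A_n=B_1\cdots B_n$, and that $0<B_k\leq\frac14\min\{A_1,\dots,A_n\}$ for $1\leq k<n$. Then $S(A_0,A_1,\dots,A_n)\dg S(A_0,B_1,\dots,B_n)$.

\textup{b)} Let $A_1,\dots,A_n\geq4$ be real numbers whose product is an integer $r$. Give $y_k$ the weight $1/A_k$. A non-zero polynomial in $y_1,\dots,y_n$ with multiplicity at least $l$ at $r$ very general points of $\C^n$ has weighted degree at least $l$.
\end{corollary}
\begin{proof}
a) We treat $k=1,\dots,n-1$ in turn. Let $c\geq A_n$ be the current last entry, and put $u=\max\{2,\lceil c/A_k\rceil\}$. By \eqref{eq:discrete} we may replace $(A_k,c)$ by $(c/u,uA_k)$. Here
$$c/u\geq\tfrac12\min\{c,A_k\}\geq2B_k\qquad\text{and}\qquad uA_k\geq c\geq2c/u.$$
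Proposition \ref{prop:flex}, with $g=1$, $\sigma=0$ and $y_k$ in the role of $y_1$, lowers this height to $B_k$. The last entry does not decrease.

b) Choose $A_0\leq1$ with $mA_0<1$, so that $z$ does not occur. Apply a) with $(B_1,\dots,B_n)=(1,\dots,1,r)$, and then Lemma \ref{lem:base}. This shows, for every $m$, that multiplicity greater than $m$ forces weighted degree greater than $m$. The claim follows by applying this to high powers of the polynomial.
\end{proof}

\section{The main result}

We begin with the exact formula.

\begin{theorem}\label{thm:main}
Let $H_1,\dots,H_s\subset\P^N$ be very general hyperplanes. Let $Z_i\subset H_i$ consist of $r_i\geq200^{N-1}$ very general points. Put $Z=\bigcup Z_i$ and $a_i=r_i^{1/(N-1)}$.

If $\sum1/a_i\leq1$, then $\ah(\P^N;Z)=s$. Otherwise let $d$ be the unique positive solution of
\begin{equation}\label{eq:d}
\sum_{i=1}^s\min\Big\{\frac1{a_i},\frac{r_i}{d^N}\Big\}=1.
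\end{equation}
Then
\begin{equation}\label{eq:value}
\ah(\P^N;Z)=\sum_{i=1}^s\min\Big\{1,\frac{r_i}{d^{N-1}}\Big\}=d+\sum_{i=1}^s\max\Big\{0,1-\frac d{a_i}\Big\}.
\end{equation}
In both cases \eqref{eq:min} holds.
\end{theorem}

The left side of \eqref{eq:d} equals $\sum1/a_i$ for $d\leq\min a_i$, and then decreases strictly to $0$. So $d$ is well defined, and $d>\min a_i$.

In the second statement some of the point sets are arbitrary, as they are in Theorem \ref{thm:DSS}.

\begin{theorem}\label{thm:mixed}
Let $0\leq t<s$. For $i\leq t$, let $Y_i\subset\P^{N-1}$ be any finite set with $\ah(\P^{N-1};Y_i)\geq a_i>0$, and let $Z_i$ be its image under a very general linear embedding $\P^{N-1}\to\P^N$. For $i>t$, let $Z_i$ consist of $r_i\geq1$ very general points on a very general hyperplane. Assume that $\eps=1-\sum_{i\leq t}1/a_i$ is positive, and put
$$R=\sum_{i>t}r_i,\qquad d=(R/\eps)^{1/N}.$$
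If $d\geq d_N$ and $r_i\leq d^{N-1}\leq R$ for all $i>t$, then
$$\ah\Big(\P^N;\bigcup Z_i\Big)\geq t+\eps d.$$
\end{theorem}

The proofs treat the two kinds of hyperplanes separately. Those with $i\leq t$ are replaced by an inequality on exponents.

\begin{lemma}\label{lem:heavy}
Give $y=(y_1,\dots,y_n)$ positive real weights, and let $|j|$ denote the weighted degree of $y^j$. Let $a_1,\dots,a_t>0$ and $\eps=1-\sum_{i\leq t}1/a_i$. Let $Y_1,\dots,Y_t\subset\C^n$ be finite sets such that, for every $l$, a non-zero polynomial with multiplicity at least $l$ on $Y_i$ has weighted degree at least $la_i$. For $q>0$ consider the spans of the monomials $z^ly^j$, $l\geq0$, given by
\begin{align*}
V&:\quad l\leq mq-|j|,\\
V_0&:\quad mt-(1-\eps)|j|\leq l\leq mq-|j|,\\
V_\infty&:\quad l\leq m(q-t)-\eps|j|.
\end{align*}
Let $Z'\subset\C^N$ be finite. Suppose that one of $V_0$, $V_\infty$ has no non-zero element with multiplicity greater than $m$ on $Z'$. Then there are distinct non-zero $\zeta_1,\dots,\zeta_t$ and an invertible diagonal matrix $G$ such that $V$ has no non-zero element with multiplicity greater than $m$ on $Z'\cup\bigcup_i(\{\zeta_i\}\times GY_i)$.
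\end{lemma}
\begin{proof}
Suppose that such an element of $V$ exists for all $\zeta_i$ and $G$. Choose $\omega\in\Z^n$ such that $|j|<|j'|$ implies $\langle\omega,j\rangle<\langle\omega,j'\rangle$ for the finitely many exponents occurring in $V$. Take $G=\operatorname{diag}(\tau^{\omega_k})$.

For $l\leq m$, the coefficient of $(z-\zeta_i)^l$ in our element lies in the space $U_\tau$ of polynomials of weighted degree at most $mq$ with multiplicity at least $m-l$ on $GY_i$. As $\tau\to0$, the space $U_\tau$ tends to the span of the parts of highest $\omega$-weight of the elements of $U_1$. These parts involve only monomials with $|j|\geq(m-l)a_i$. Passing to a limit in $\P(V)$, we obtain a non-zero $f=\sum f_j(z)y^j\in V$ with multiplicity greater than $m$ on $Z'$ and
$$\ord_{\zeta_i}f_j\geq m-|j|/a_i\qquad\text{for all }i\text{ and }j.$$
Thus each non-zero $f_j$ has at least $mt-(1-\eps)|j|$ zeros among the $\zeta_i$, counted with multiplicity. Letting all $\zeta_i$ tend to $0$, respectively to $\infty$, gives a limit in $\P(V_0)$, respectively in $\P(V_\infty)$. Both limits have multiplicity greater than $m$ on $Z'$, a contradiction.
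\end{proof}

The other hyperplanes are handled by the next proposition. Its proof puts all the points on one curve, which meets each hyperplane in exactly $\lfloor d^n\rfloor$ points.

\begin{proposition}\label{prop:light}
Let $d\geq d_N$ and $1\leq\beta\leq d$, and assume that $R=\beta d^n$ is an integer. If no value occurs more than $d^n$ times in $\zeta=(\zeta_1,\dots,\zeta_R)$, then $S(\beta,d,\dots,d)$ is $\zeta$-empty.
\end{proposition}
\begin{proof}
Write $d^n=\nu+\theta$ with $\nu\in\Z$ and $0\leq\theta<1$.

Using \eqref{eq:discrete} with $u=2,4,8,\dots$, we halve the entries $A_2,\dots,A_{n-1}$ of the simplex. If $N\leq5$, we halve $A_1$ as well. Then $(A_1,A_n)$ equals $(d,2^{N-3}d)$ for $N\geq6$, and $(d/2,2^{N-2}d)$ for $N\leq5$. In both cases $A_1\geq2$ and $A_n\geq NA_1\geq Nd/2$.

We apply Proposition \ref{prop:flex} with $g=N-2$, $\sigma=\beta\theta$ and $b_1=\dots=b_g=1$. This is allowed, since $\sigma<d$ and $1\leq h_k\leq d/2$ for $1\leq k\leq g$. It gives a cone $V$ of degree $d^n$ and heights $\beta,1,\dots,1$, with
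$$M_0=\theta[0]+(d^n/\beta-\theta)[\infty].$$
It remains to show that $V$ is $\zeta$-empty.

No value occurs more than $\nu$ times in $\zeta$. So there are pairwise distinct $x_1,\dots,x_R\in\C^*$ with $x_i^\nu=\zeta_i$. Suppose that $0\neq f\in V$ has multiplicity greater than $m$ at the points $(\zeta_i,0,\dots,0,x_i)$. After the substitution $z\mapsto z+x^\nu$, it has such multiplicities at the points $(0,\dots,0,x_i)$. So does its lowest part in $z$.

Put $B=(d^n-d^n/\beta)[\infty]\geq0$. Then $M_0+B=\theta[0]+\nu[\infty]$, so Lemma \ref{lem:move} applies with $k=0$, $\phi=x^\nu$ and $\kappa=\beta$. The lowest part therefore lies in a cone of degree $R$ with all heights equal to $1$, whose divisors are supported on $\{0,\infty\}$. This contradicts Lemma \ref{lem:base}.
\end{proof}

In both theorems the configurations form an irreducible family, in which we may allow hyperplanes or points to coincide. To prove $\ah(\P^N;Z)\geq q$, it suffices to find for each $m$ one member of the family on which no non-zero polynomial of degree at most $mq$ has multiplicity greater than $m$. Indeed, a very general member then satisfies $\alpha((m+1)Z)>mq$ for all $m$.

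\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Put $\beta=\eps d=R/d^n$, so that $1\leq\beta\leq d$. Place each $Y_i$ in an affine chart $\C^n$. We apply Lemma \ref{lem:heavy} with all weights equal to $1$ and $q=t+\beta$. Then $V$ is the space of polynomials of degree at most $mq$, and $V_\infty=S(\beta,d,\dots,d)$. Choose distinct hyperplanes $\{z=\text{const}\neq0\}$, one for each $i>t$. Proposition \ref{prop:light} provides a set $Z'$, with $r_i$ points on the $i$th of them, which satisfies the hypothesis of the lemma. The lemma gives the required configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:fat} b), a set of $r_i$ very general points of $\P^{N-1}$ has Waldschmidt constant at least $a_i$.

\medskip\noindent\textbf{Step 1 (the upper bound).}
Let $0\leq\lambda_i\leq1$. A count of conditions gives a form of degree $m(\sum r_i(1-\lambda_i)^N)^{1/N}+O(1)$ with multiplicity at least $m(1-\lambda_i)$ on each $Z_i$. Adding $\sum\lceil m\lambda_i\rceil H_i$ to its divisor proves the inequality ``$\leq$'' in \eqref{eq:min}.

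Suppose that $\sum1/a_i\leq1$. Taking all $\lambda_i=1$ gives the upper bound $s$. The lower bound follows from Lemma \ref{lem:heavy} with all weights equal to $1$, $t=s$, $Z'=\emptyset$ and any $q<s$, because then $V_\infty=0$ for $m\geq1$.

From now on let $\sum1/a_i>1$. Number the hyperplanes so that $a_i\geq d$ exactly for $i\leq t$. Then $t<s$. Put
$$\eps=1-\sum_{i\leq t}\frac1{a_i},\qquad R=\sum_{i>t}r_i,\qquad\beta=\eps d,\qquad q=t+\beta.$$
Equation \eqref{eq:d} says that $R=\eps d^N=\beta d^n$, and both expressions in \eqref{eq:value} equal $q$. Take $\lambda_i=1-d/a_i$ for $i\leq t$, and $\lambda_i=0$ for $i>t$. Then $\sum r_i(1-\lambda_i)^N=d^N$, so the expression in \eqref{eq:min} takes the value $q$.

It remains to prove $\ah(\P^N;Z)\geq q$. For $\beta\geq1$ this is Theorem \ref{thm:mixed}. So assume $\beta<1$. Note that $d\geq200$ and $R\geq200^n$.

\medskip\noindent\textbf{Step 2 (reduction to one hyperplane).}
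In Step 4 we will choose real numbers $A_1,\dots,A_n$ with
\begin{equation}\label{eq:A}
A_1\cdots A_n=d^n,\qquad 4\leq A_k\leq d/4\quad(k<n),\qquad A_n\geq4.
\end{equation}
Give $y_k$ the weight $d/A_k$. The space $V$ of Lemma \ref{lem:heavy} is then $S(q,qA_1/d,\dots,qA_n/d)$, and $S(q,\dots,q)\dg V$ by Corollary \ref{cor:fat} a).

For $i\leq t$, the numbers $a_iA_k/d$ are at least $4$ and have product $r_i$. By Corollary \ref{cor:fat} b), sets $Y_i$ of $r_i$ very general points satisfy the hypothesis of Lemma \ref{lem:heavy}. We specialize all $H_i$ with $i>t$ to $\{z=1\}$. By the lemma, it is enough to show that $V_0$ is $\mathbf1$-empty, where $\mathbf1=(1,\dots,1)$ has $R$ entries.

Call $T\subset\R\times\R^n$ a \emph{sheared simplex} if its vertices have the form
$$(b,0),\quad(b',0),\quad(\sigma_1,A_1e_1),\ \dots,\ (\sigma_n,A_ne_n),\qquad b<b',\quad A_k>0,$$
where the $e_k$ are the standard basis vectors. We call $[b,b']$ its \emph{base}, the $\sigma_k$ its \emph{levels} and the $A_k$ its \emph{heights}. Let $\langle T\rangle$ be the span of the monomials $z^ly^j$ with $(l,j)\in mT\cap\Z^N$. Then $V_0\subset\langle T\rangle$, where $T$ has base $[t,t+\beta]$, heights $A_k$, and all levels equal to $t-\mu$ with $\mu=d-\beta$.

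\medskip\noindent\textbf{Step 3 (a base of length one).}
Let $T'$ be a sheared simplex with a base of length $1$, and with heights $A_k'\geq4$ of product $R$. We claim that $\langle T'\rangle$ is $\mathbf1$-empty.

Let $0\neq f=\sum f_j(z)y^j\in\langle T'\rangle$. The exponents of a non-zero $f_j$ lie in an interval of length $m-\sum j_k/A_k'$, so this number bounds its order at $z=1$. Let $l$ be the order of $f$ along $z=1$. The coefficient of $(z-1)^l$ in $f$ then has degree at most $m-l$ for the weights $1/A_k'$. By Corollary \ref{cor:fat} b), it cannot have multiplicity greater than $m-l$ at $R$ very general points. This proves the claim.

\medskip\noindent\textbf{Step 4 (the choice of the $A_k$).}
We pass from $T$ to such a $T'$ by Lemma \ref{lem:shear}. That lemma preserves the product of the length of the base and the heights, which is $\beta d^n=R$. Put $\gamma=\beta^{-1/(n-1)}>1$.

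\smallskip\noindent\emph{Case $\gamma\leq d/20$.}
For $k<n$ put $A_k=(\mu+\beta\gamma^k)/5$. Since $\beta<\beta\gamma^k\leq1$, we have $d/5\leq A_k\leq(d+1)/5\leq d/4$. Define $A_n$ by $A_1\cdots A_n=d^n$. Then $A_n\geq d$, and \eqref{eq:A} holds.

Apply Lemma \ref{lem:shear} with $(h,p)=(1,5)$ for $k=1,\dots,n-1$ in turn. Step $k$ changes the base from $[t,t+\beta\gamma^{k-1}]$ to $[t,t+\beta\gamma^k]$. It replaces $A_k$ by $A_k/\gamma\geq4$, and it leaves the other levels and heights unchanged. The final base has length $1$.

\smallskip\noindent\emph{Case $\gamma>d/20$.}
Now $R=d^n/\gamma^{n-1}<20^{n-1}d$. Let $h\in\{1,2,4,\dots\}$ satisfy $1/2\leq h\beta<1$. Then $\beta(h\mu+1)\geq(d-1)/2>80$. Hence there is $p\in\{1,3,9,\dots\}$ such that
$$80\leq B<240,\qquad\text{where }B=\beta(h\mu+1)/p.$$
Put $A_n=B/\beta$ and $A_1=\dots=A_{n-1}=(R/B)^{1/(n-1)}$. Then \eqref{eq:A} holds, because
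$$4^{n-1}\leq\frac{200^n}{240}\leq\frac RB\leq20^{n-2}\,\frac d4\leq\Big(\frac d4\Big)^{n-1}.$$
Apply Lemma \ref{lem:shear} with $k=n$ and the coprime pair $(h,p)$. We have $h(t-\mu)+pA_n=ht+1>h(t+\beta)$. So the new base is $[ht,ht+1]$, and the new heights are $A_1,\dots,A_{n-1},B$.

In both cases Step 3 applies, and the proof is complete.
\end{proof}

\section{Applications}

\subsection{Points on prescribed hypersurfaces}

In the next statement the hypersurfaces need not be general or smooth.

\begin{theorem}\label{thm:hyp}
Let $D_1,\dots,D_s\subset\P^N$ be distinct irreducible hypersurfaces of degrees $e_1,\dots,e_s$. Let $Z$ consist of $r_i$ very general points on each $D_i$, and suppose that $r=\sum r_i\geq d_N^N$.

\textup{a)} If $r_i\leq e_i\lfloor r^{(N-1)/N}\rfloor$ for all $i$, then $\ah(\P^N;Z)=\sqrt[N]r$.

\textup{b)} If $r_i>e_i\,r^{(N-1)/N}$ for some $i$, then $\ah(\P^N;Z)<\sqrt[N]r$.

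\noindent In particular, if the $D_i$ are hyperplanes, then $\ah(\P^N;Z)=\sqrt[N]r$ if and only if $\max r_i\leq r^{(N-1)/N}$.
\end{theorem}
\begin{proof}
Put $d=\sqrt[N]r$.

a) Choose affine coordinates $(z,y)$ such that the $z$-axis meets $\bigcup D_i$ transversally in $\sum e_i$ distinct points, none of them the origin. Form a list $\zeta$ of length $r$ by taking, for each $i$, a total of $r_i$ entries from the $e_i$ points on $D_i$, using each at most $\lfloor d^n\rfloor$ times. By Proposition \ref{prop:light} with $\beta=d$, there are points $(\zeta_l,Q_l)$ at which no non-zero polynomial of degree at most $md$ has multiplicity greater than $m$.

Near $(\zeta_l,0)$ the corresponding hypersurface is a graph $z=\psi_l(y)$. The linear map $(z,y)\mapsto(z,y/\tau)$ sends its point $(\psi_l(\tau Q_l),\tau Q_l)$ to $(\psi_l(\tau Q_l),Q_l)$, which tends to $(\zeta_l,Q_l)$ as $\tau\to0$. For small $\tau\neq0$ we obtain a configuration on the $D_i$ with the same emptiness property. Since $\prod D_i^{r_i}$ is irreducible and $m$ is arbitrary, $\ah(\P^N;Z)\geq d$.

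b) As in Step 1 above, $\ah(\P^N;Z)\leq e_i\lambda+(r-r_i+r_i(1-\lambda)^N)^{1/N}$ for $0\leq\lambda\leq1$. At $\lambda=0$ the right side equals $d$ and has derivative $e_i-r_i/d^n<0$.
\end{proof}

For example, let $D$ be any irreducible hypersurface of degree $e\geq d_N$. Then $e^N$ very general points of $D$ already have Waldschmidt constant $e$, the largest value possible for a subset of $D$.

\subsection{Comparison with the earlier bound}

\begin{proposition}\label{prop:compare}
In the situation of Theorem \ref{thm:main}, assume that $\sum_{i<s}1/a_i<1<\sum_{i\leq s}1/a_i$. Then the inequality \eqref{eq:DSS} is strict.
\end{proposition}
\begin{proof}
The number $\theta=(1-\sum_{i<s}1/a_i)a_s$ lies in $(0,1)$. By \eqref{eq:value},
$$\ah(\P^N;Z)\geq d+\sum_{i<s}\Big(1-\frac d{a_i}\Big)+\theta\Big(1-\frac d{a_s}\Big)=s-1+\theta.$$
Equality would force $d\leq a_i$ for all $i$, whereas $d>\min a_i$.
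\end{proof}

\begin{example}
The configuration used in \cite[Proposition 4.4]{DSS} has $(k+1)^{N-1}$ points on each of $t$ hyperplanes, and $k^{N-1}$ points on each of $u=k+1-t$ further hyperplanes. The bound obtained there is $t+u\,\frac k{k+1}$. For very general choices the exact value is
$$t+u\Big(\frac k{k+1}\Big)^{(N-1)/N}.$$
Indeed, here $d^N=(k+1)k^{N-1}$. For $u\geq2$ and $k\geq d_N$, the claim follows from Theorem \ref{thm:mixed}, \'Evain's equality for $(k+1)^{N-1}$ points in $\P^{N-1}$, and the upper bound in Step 1. For $u=1$ and $k\geq200$, it follows from Theorem \ref{thm:main}.
\end{example}

\begin{remark}
Some assumption on the mutual position of the $Z_i$ is needed in order to improve \eqref{eq:DSS}. Let $Y\subset\P^{N-1}$ consist of $r$ very general points, where $a=r^{1/(N-1)}\geq4$ is not an integer. Cut the cone over $Y$ by $s=\lceil a\rceil$ general hyperplanes. Cones over hypersurfaces of $\P^{N-1}$ show that the resulting set has Waldschmidt constant at most $a$, which is the bound \eqref{eq:DSS}. If the $s$ sets are instead chosen independently, Theorem \ref{thm:hyp} gives the larger value $(sa^{N-1})^{1/N}$.
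\end{remark}

\section{Auxiliary results}

The first lemma degenerates a hyperelliptic curve to two rational curves meeting in $e$ points. The speeds at which the nodes form are the free parameters. The local estimate \eqref{eq:node} is the familiar one from the theory of limit linear series \cite{EH}.

\begin{lemma}\label{lem:double}
Let $e\geq2$ and $A_n\geq eA_1$. Put $h_1=A_1/2$, and $h_k=A_k$ for the other $k<n$. Let $p_1,\dots,p_e\in\C$ be distinct, and let $u_1,\dots,u_e>0$ have sum $A_n$. Then
$$S(A_0,\dots,A_n)\dg C(L;L/h_0,\dots,L/h_{n-1}),\qquad L=A_n[\infty]+\sum u_i[p_i].$$
\end{lemma}
\begin{proof}
Write $S$ for the simplex, and put $\Lambda(j)=m-\sum_{k<n}j_k/h_k$. Only finitely many $j\in\Z_{\geq0}^n$ have $\Lambda(j)\geq0$. Choose positive integers $\ell_i$ such that the numbers $u_i'=A_n\ell_i^{-1}/\sum_k\ell_k^{-1}$ are close enough to the $u_i$ to give
\begin{equation}\label{eq:approx}
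\lfloor u_i'\Lambda(j)\rfloor\leq u_i\Lambda(j)\qquad\text{for all these }j.
\end{equation}
Let $K=\C((\tau))$ and
$$w=y_1^2-\prod_i\big((x-p_i)^2-\tau^{\ell_i}\big),\qquad\eta=\prod_i(x-p_i)\Big(1-\frac{\tau^{\ell_i}}{(x-p_i)^2}\Big)^{1/2}\in\C(x)[[\tau]].$$
The coefficients of $\eta$ have poles only at the $p_i$ and at $\infty$, where the order is at most $e$. The polynomial $w=y_1^2-\eta^2$ is irreducible over $K(x)$, since $\eta^2$ is squarefree in $K[x]$. For $g\in K[x,y_1]$ not divisible by $w$ we can therefore write
$$g(x,\pm\eta)=\tau^{v_\pm}\big(g_\pm(x)+O(\tau)\big),\qquad0\neq g_\pm\in\C(x).$$

\medskip\noindent\textbf{Step 1 (the nodes).}
With $\delta=v_+-v_-$, we claim that
\begin{equation}\label{eq:node}
\ord_{p_i}g_+\geq-\delta/\ell_i,\qquad\ord_{p_i}g_-\geq\delta/\ell_i.
\end{equation}
We may assume that $g$ has coefficients in $\C[[\tau]]$. Put $X=x-p_i$ and $\ell=\ell_i$. Let $\xi,\xi'=X\pm X(1-\tau^\ell/X^2)^{1/2}$. Then $\xi\xi'=\tau^\ell$, $X=(\xi+\xi')/2$ and $\xi\equiv2X\bmod\tau$. Moreover $\eta=(\xi-\xi')U$ with $U\in\C[[X,\tau]]$. So $g(x,\eta)$ is a power series in $\xi,\xi',\tau$, and exchanging $\xi$ and $\xi'$ turns it into $g(x,-\eta)$. Eliminating $\xi'$, we get
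$$g(x,\eta)=\sum c_{a,b}\,\xi^a\tau^b,\qquad g(x,-\eta)=\sum c_{a,b}\,\xi^{-a}\tau^{b+a\ell},$$
where both sums run over $b\geq0$, $b+a\ell\geq0$. Thus $v_+$ and $v_-$ are the least values of $b$ and of $b+a\ell$ with $c_{a,b}\neq0$. Also, $\ord_{p_i}g_+$ is the least $a$ with $c_{a,v_+}\neq0$. This gives $v_-\leq v_++\ell\ord_{p_i}g_+$. The second inequality follows by symmetry.

\medskip\noindent\textbf{Step 2 (the degree).}
Give $x$ the weight $1$ and $y_1$ the weight $A_n/A_1\geq e$. Suppose that $g$ has weighted degree at most $A_n\Lambda(j)$. Then $g_+$ and $g_-$ have poles of order at most $A_n\Lambda(j)$ at $\infty$, and no other poles outside the $p_i$. As the divisor of $g_-$ has degree zero, \eqref{eq:node} gives $\delta\sum\ell_i^{-1}\leq A_n\Lambda(j)$. Hence $\ord_{p_i}g_+\geq-u_i'\Lambda(j)$. By \eqref{eq:approx},
\begin{equation}\label{eq:gplus}
g_+\in H^0(\Lambda(j)L).
\end{equation}

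\medskip\noindent\textbf{Step 3 (the limit).}
Let $0\neq f\in S\otimes K$, and let $w^{j_1}$ be the largest power of $w$ dividing $f$. Write
$$f=w^{j_1}\sum g_j(x,y_1)\prod_{k\neq1,n}y_k^{j_k}.$$
Since $w$ has weighted degree $A_n/h_1$, each $g_j$ has weighted degree at most $A_n\Lambda(j)$.

Let $\lambda$ be a new variable. The substitution $y_1\mapsto\eta(1+\lambda y_1/\eta^2)^{1/2}$ turns $w$ into $\lambda y_1$. After division by $\lambda^{j_1}$, the function $f$ specializes at $\lambda=0$ to $\sum g_j(x,\eta)y^j\neq0$. A basis of $S\otimes K$ adapted to the powers of $w$ has linearly independent specializations. Over $K((\lambda))$, the substitution is an invertible formal change of coordinates at every complex point with $x\notin\{p_1,\dots,p_e\}$, and it fixes $z$.

Suppose that $S$ is not $\zeta$-empty. The relevant maximal minors then vanish identically, so they also vanish at points with coordinates in $K((\lambda))$. Take general complex points $P_i$ with $z(P_i)=\zeta_i$, and set $\lambda=0$. We find a non-zero $K$-linear combination $F=\sum_jg_j(x,\eta)y^j$ of the specializations with multiplicity greater than $m$ at every $P_i$. The coefficient of the least power of $\tau$ in $F$ has the same property, and by \eqref{eq:gplus} it lies in the cone. So the cone is not $\zeta$-empty.
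\end{proof}

The second lemma is a compression along a primitive lattice vector, in the sense of \cite[Section 4]{Ito}. We keep track of the hyperplane $z=1$.

\begin{lemma}\label{lem:shear}
Let $T$ be a sheared simplex with base $[b,b']$, levels $\sigma_i$ and heights $A_i$. Fix $k$ and coprime positive integers $h,p$ such that $b''=h\sigma_k+pA_k>hb'$. Let $T'$ be the sheared simplex with base $[hb,b'']$, with levels $h\sigma_i$ and heights $A_i$ for $i\neq k$, and with $k$th level and height
$$hb'\qquad\text{and}\qquad A_k'=A_k\,\frac{b'-b}{b''-hb}.$$
If $\langle T'\rangle$ is $\mathbf1$-empty, then so is $\langle T\rangle$.
\end{lemma}
\begin{proof}
The substitution $z\mapsto z^h$, $y_k\mapsto z^p(1+y_k)$ is a local isomorphism along $\{z=1\}$ and maps this hyperplane to itself. It turns $z^ly^j$ into
$$z^{hl+pj_k}(1+y_k)^{j_k}\prod_{i\neq k}y_i^{j_i}.$$
Let $\widetilde T$ be the image of $T$ under $(l,j)\mapsto(hl+pj_k,j)$. Its projection along $e_k$ is the simplex with vertices $(hb,0)$, $(b'',0)$ and $(h\sigma_i,A_ie_i)$ for $i\neq k$. The point $(hb',0)$ subdivides this projection into two simplices. The length of the fibre of $\widetilde T$ is affine on each of them. It vanishes at the vertices of the projection, and it equals $hA_k'$ at $(hb',0)$. So $T'$ has the same projection, and over a fibre of $\widetilde T$ of length $\Lambda$ it has the fibre $[0,\Lambda/h]$.

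Now fix the exponents of $z$ and of the $y_i$, $i\neq k$, in a transformed element of $\langle T\rangle$. The exponents of $1+y_k$ which occur are congruent modulo $h$, because $h$ and $p$ are coprime. There are thus at most $1+\Lambda/h$ of them, where $\Lambda$ is the length of the corresponding fibre of $m\widetilde T$. By the Vandermonde determinant, a non-zero combination of these powers vanishes to order at most $\Lambda/h$ at $y_k=0$. Hence all lowest parts in $y_k$ lie in $\langle T'\rangle$, and Lemma \ref{lem:lowest} applies.
\end{proof}

\end{document}
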